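\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Testing the Dirac equation for memory of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If a quantum field has a memory, the time derivative in its field equation is replaced by an integral over the past.
Existing limits concern single terms in the derivative expansion of this integral.
We restrict the kernel itself.
For every weak scalar kernel compatible with positive probability and with propagation inside the light cone, we derive lower bounds on the decay rate of real and virtual photons, valid to all orders in the kernel.
Photons from Cygnus X--3 then limit the total weight of memory at frequencies below $2.4$ PeV to $(6\;\mathrm{meV})^2$, whatever its spectrum, and they bound all derivative terms generated by higher frequencies simultaneously.
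For the coefficient of the second time derivative, for which L\"ammerzahl and Bord\'e found $\epsilon\le 7\times10^{-10}$, we obtain $|\epsilon|\le 1.4\times10^{-29}$ from photons and $|\epsilon|\le 2\times10^{-32}$ from cosmic ray protons.
For a memory confined to Planckian frequencies, $|\epsilon|\le 3\times10^{-42}$.
\end{abstract}

\section{Introduction}

The search for traces of quantum gravity is largely a search for small changes in the field equations of matter.
A null result says most when it can be read as the test of a principle.
A generalized Dirac equation follows from four principles: (i) unique deterministic evolution, (ii) superposition, (iii) finite propagation speed, and (iv) conservation of probability.
L\"ammerzahl and Bord\'e \cite{LB} proposed to test (i) by admitting a memory kernel.
They kept one term of its expansion and studied ($\hbar=c=1$)
\begin{equation}\label{LBeq}
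i\partial_t\psi=H\psi-\frac{\epsilon}{m}\,\partial_t^2\psi\,,\qquad H=-i\bm\alpha\cdot\bm\nabla+\beta m\,.
\end{equation}
Hydrogen spectroscopy gave $\epsilon\le7\times10^{-10}$ for the electron.
For neutrinos they projected a sensitivity of $1.6\times10^{-35}$, with the warning that the effect might average out along the path.
Further laboratory tests were proposed in \cite{CM}.

The last term of (\ref{LBeq}) is now known as one of the Lorentz violating operators of dimension five \cite{MP,KM}, and it is restricted best by the threshold arguments of Coleman and Glashow \cite{CG}.
From electrons in the Crab nebula, Li and Ma \cite{LiMa} obtained a one--sided limit equivalent to $\epsilon\le2.7\times10^{-30}$, which a recent review \cite{Review} lists as the most stringent from that object.
The strongest number known to us is that of Gagnon and Moore \cite{GM}, equivalent to $|\epsilon|\le5\times10^{-38}$.
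It requires that a cosmic ray of $3\times10^{20}$ eV was a single hadron, which present composition data do not favor \cite{Auger26}.

These limits presuppose a power law up to the energy of the probe, so they do not yet test (i).
A kernel may have resonances, it may absorb, and it need not have a derivative expansion at all (see \cite{Tarasov} for a model with fractional derivatives).
Two lines of work go beyond a single real power.
Parentani \cite{Parentani} stressed that causal dispersion is tied to dissipation, and Liberati and Maccione \cite{LM} bounded dissipative terms, again power by power.
Heller et al.\ \cite{Heller}, Creminelli, Mancini and McBlain \cite{CMM}, and Pajer and Salehian \cite{PS} showed that causality bounds the Taylor coefficients of a dispersion relation.
These bounds shrink to zero as the velocity tends to that of light.
They are given in units of a radius of convergence, which remains an unknown input.

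Here we give up (i), keep (ii) to (iv), and bound the whole kernel, with no assumption on its shape or on a radius of convergence.
The main result is the pair of inequalities (\ref{mainA}) and (\ref{mainB}) for the decay rate of a photon.
The mechanism is that a memory of frequency $\lambda$ provides charged states of energy close to $\lambda$ and of arbitrarily large momentum, into which an energetic photon can decay.
Throughout, the kernel is a multiple of the unit matrix in a preferred frame that moves slowly relative to the Galaxy.
Photons and protons obey their usual equations, and rates are calculated to lowest order in the fine structure constant $\alpha=e^2/4\pi$.

\section{The model: A Dirac equation with general memory}

We consider
\begin{equation}\label{model}
B\psi=H\psi\,,\qquad (B\psi)(t,\bm x)=\int_0^\infty B(t')\,\psi(t-t',\bm x)\,dt'\,,
\end{equation}
where $B(t')$ is a tempered distribution supported on $t'\ge0$.
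Then $Be^{-izt}=F(z)e^{-izt}$ with $F$ analytic for $\Im z>0$.
The Dirac equation has $F(z)=z$.

The density which vanishes in the remote past and is conserved together with the current $\psi^+\bm\alpha\psi$ is $\rho=2\Im\int_{-\infty}^t\psi^+B\psi\,dt'$.
We read (iv) as the requirement that $\rho\ge0$ for every history of the field, since any history can be produced by a source.
For $\psi\propto e^{-izt}$ we have $\rho=|\psi|^2\,\Im F(z)/\Im z$.
Hence $\Im F\ge0$ in the upper half plane, that is, $F$ is a Herglotz function, as is familiar from passive media \cite{FS}.
In particular, $b_0=\lim_{y\to\infty}F(iy)/iy\ge0$ exists.

We read (iii) as the requirement that no signal is faster than light.
The Laplace transform of the retarded Green function is $-(F+H)\,e^{-\kappa r}/4\pi r$ with $\kappa=\sqrt{m^2-F^2}$, $\Re\kappa>0$.
If the Green function vanishes for $t<r$, its transform at $z=iy$ is bounded by a power of $y$ times $e^{-yr}$.
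Since $\kappa(iy)/y\to b_0$, this forces $b_0\ge1$.
The Herglotz representation theorem now gives
\begin{equation}\label{Herglotz}
F(z)=z+\Sigma(z)\,,\qquad \Sigma(z)=a_0+bz+\int\Big(\frac1{\lambda-z}-\frac{\lambda}{1+\lambda^2}\Big)d\mu(\lambda)\,,
\end{equation}
with $a_0$ real, $b\ge0$, and a positive measure $\mu$ with $\int d\mu/(1+\lambda^2)<\infty$.
We call $\mu$ the spectrum of the memory.
It may be discrete, continuous or singular.
The function $z-\epsilon z^2/m$ of (\ref{LBeq}) is not of this form, so it can only be the beginning of an expansion, as intended in \cite{LB}.

For any $\Lambda>0$ we split $\Sigma=\Sigma_s+\Sigma_f$ into a slow and a fast part,
\begin{equation}\label{split}
\Sigma_s(z)=\int_{|\lambda|\le\Lambda}\frac{d\mu}{\lambda-z}\,,\qquad
\Sigma_f(z)=a+bz+\int_{|\lambda|>\Lambda}\Big(\frac1{\lambda-z}-\frac1\lambda\Big)d\mu\,.
\end{equation}
The real constant $a$ only shifts the zero of energy.
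Everything else is controlled by the two numbers
\begin{equation}\label{gdelta}
g^2=\mu([-\Lambda,\Lambda])\,,\qquad \delta=b+\int_{|\lambda|>\Lambda}\frac{d\mu}{\lambda^2}\,.
\end{equation}
Indeed, the kernel of the slow part is $i\int_{|\lambda|\le\Lambda}e^{-i\lambda t'}d\mu$, whose modulus never exceeds $g^2$.
The fast part has the expansion $\Sigma_f=a+\delta z+\sum_{n\ge2}c_nz^n$ for $|z|<\Lambda$, with $c_n=\int_{|\lambda|>\Lambda}\lambda^{-n-1}d\mu$.
We define $\epsilon=-mc_2$, in agreement with (\ref{LBeq}).
Then
\begin{equation}\label{tower}
|c_n|\le\frac{\delta}{\Lambda^{n-1}}\,,\qquad |\epsilon|\le\frac{m\,\delta}{\Lambda}\,.
\end{equation}
This elementary estimate is the analogue of the coefficient bounds in \cite{CMM,PS}.
Our task is to bound $g$ and $\delta$ at a known $\Lambda$.

We need one more assumption, namely that the memory is a small correction on some time scale.
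By the Schwarz--Pick lemma,
\begin{equation}\label{Pick}
|\Sigma'(z)|\le\frac{\Im\Sigma(z)}{\Im z}\le\frac{|\Sigma(z)|}{\Im z}\,,
\end{equation}
so $|\Sigma(iy)|/y$ does not increase with $y$.
At the energy $K$ of the probe we assume
\begin{equation}\label{weak}
\eta:=|\Sigma(iK)|/K\le10^{-6}\,.
\end{equation}
This holds as soon as it holds at any one lower scale, for example a laboratory scale.
It does not require $\Sigma$ to be small, or even bounded, at real frequencies.

In order to quantize (\ref{model}) we use a conservative extension, as in \cite{FS}.
A Herglotz function $W$ with $W(iy)=O(1/y)$ has the form $\int d\nu(E)/(E-z)$, with a positive measure $\nu$ of mass $\lim(-iy)W(iy)$.
Thus for every real $u$
\begin{equation}\label{Gu}
G_u(z):=\frac1{u-F(z)}=\int\frac{\sigma_u(dE)}{E-z}\,,\qquad \sigma_u(\mathbb R)=\frac1{1+b}\le1\,.
\end{equation}
Let $\Omega$ be multiplication by $E$ on $L^2(\sigma_0)$, and let $\xi$ be the constant function $1$.
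On spinor fields $\Psi$ with values in $L^2(\sigma_0)$ we take the Hamiltonian
\begin{equation}\label{h}
h=\Omega+e\phi+|\xi\rangle\langle\xi|\,(H-e\bm\alpha\cdot\bm A)\,.
\end{equation}
Since $\langle\xi,(z-\Omega)^{-1}\xi\rangle=1/F(z)$, the component $\psi=\langle\xi,\Psi\rangle$ obeys (\ref{model}) with minimal coupling.
Without potentials, $h$ acts on the eigenspace $H=u$ as $\Omega+u|\xi\rangle\langle\xi|$.
The $\xi$--component of the resolvent of this operator is $G_0/(1+uG_0)=G_u$.
Therefore $\sigma_u$ is the distribution of the true energy $E$ in a mode whose usual Dirac energy is $u$.
The vacuum is the state in which the negative spectrum of $h$ is filled.

\section{Plane waves and neutrino propagation}

Let us first suppose that $g=0$.
Plane waves with $|E|<\Lambda$ then obey $F(E)^2=\bm p^2+m^2$, and their group velocity $v=|\bm p|/(|F|F')$ satisfies
\begin{equation}
\frac1v-1\ \ge\ b+\int\frac{d\mu}{(\lambda-E)^2}\ \ge\ \frac{\delta}{(1+|E|/\Lambda)^2}\,.
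\end{equation}
Memory delays particles and antiparticles alike, whatever the sign of $\epsilon$.
If the kernel varies slowly along a path of length $l$, the local delays add.
By (\ref{tower}), the delay $\Delta t$ with respect to light bounds the mean of the \emph{modulus} of $\epsilon$:
\begin{equation}
\frac1l\int|\epsilon|\,dl\ \le\ \frac m\Lambda\Big(1+\frac{|E|}\Lambda\Big)^2\frac{\Delta t}{l}\,.
\end{equation}
For slowly varying kernels, the cancellation feared in \cite{LB} therefore cannot occur.
For the hypothetical observation considered there ($m=1$ eV, $E=10^5$ GeV, $l=10^{10}$ ly, $\Delta t\le1$ ms), the right hand side is below $1.6\times10^{-35}$ once $\Lambda\ge4E$.
It is $3\times10^{-49}$ if $\Lambda$ is the Planck energy.

A time of flight, however, probes the kernel at one energy and presupposes a real dispersion relation there.
We now drop the assumption $g=0$ and turn to electrons.

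\section{Photon decay}

\subsection{The decay rate}

We consider a transverse photon of frequency $\omega$ and wave number $k$, with $Q^2=k^2-\omega^2\ge0$.
A real photon has $Q=0$.
We fix $K$ and take
\begin{equation}\label{range}
K\le\omega\le1.5\,K\,,\qquad \Lambda=0.8\,K\,,\qquad M:=\sqrt{4m^2+Q^2}\le10^{-3}K\,.
\end{equation}

The photon lifts a particle from a state with momentum $\bm q=\bm p-\bm k$, $H=v$ and energy $E'<0$ to a state with momentum $\bm p$, $H=u$ and energy $E>0$.
Here $u=\pm\sqrt{\bm p^2+m^2}$ and $v=\pm\sqrt{\bm q^2+m^2}$.
For the polarization $\bm e$, the golden rule applied to (\ref{h}) gives
\begin{equation}\label{golden}
\Gamma=\frac{\pi e^2}{k}\int\!\frac{d^3p}{(2\pi)^3}\sum_{u,v}T\int_{E>0>E'}\sigma_u(dE)\,\sigma_v(dE')\,\delta_{\rm D}(E-E'-\omega)\,,
\end{equation}
where $\delta_{\rm D}$ is the delta function and
\[
T=\tfrac14\operatorname{tr}\big[\bm\alpha\cdot\bm e\,(1+H(\bm p)/u)\,\bm\alpha\cdot\bm e\,(1+H(\bm q)/v)\big]\ge0\,.
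\]
We put $\bm k$ along the $z$--axis.
The azimuthal average of $T$ is $1-(p_zq_z+m^2)/uv$.
With $u$ and $v$ as integration variables, $d^3p=2\pi|uv|\,du\,dv/k$, $p_z=(u^2-v^2+k^2)/2k$, and
\begin{equation}\label{pperp}
p_\perp^2=\frac{[(u-v)^2-k^2]\,[k^2-(u+v)^2]}{4k^2}-m^2\,.
\end{equation}
This expression is symmetric in $u$ and $v$ and even in each of them.
The factors in front of the energy integrals in (\ref{golden}) thus become $\int du\,dv\,S(u,v)$.
Here $S=0$ if (\ref{pperp}) is negative, and otherwise
\begin{equation}\label{S}
S(u,v)=\frac\alpha{k^2}\,|uv-p_zq_z-m^2|\ \ge\ \alpha\,\frac{p_\perp^2}{k^2}\,.
\end{equation}
The last step is the Cauchy--Schwarz inequality $|uv|\ge|p_zq_z|+m^2+p_\perp^2$.

For $\Im w>0$ let $C_w(du)=\pi^{-1}\Im(u-w)^{-1}du$ be the Cauchy distribution, and for real $w$ let $C_w$ be the unit mass at $w$.
A Herglotz function $\Phi$ has boundary values $\Phi(E)$ for almost all real $E$.
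For an interval $A$, the function $z\mapsto C_{\Phi(z)}(A)$ is bounded and harmonic, so it is the Poisson integral of its boundary values:
\begin{equation}\label{Loewner}
\int C_z(dE)\,C_{\Phi(E)}(A)=C_{\Phi(z)}(A)\,.
\end{equation}
This extends to all Borel sets $A$.
Since $C_{F(z)}(du)=\pi^{-1}\Im G_u(z)\,du$, the measures $\int_Adu\,\sigma_u(dE)$ and $C_{F(E)}(A)\,dE$ have the same Poisson integral.
Hence
\begin{equation}\label{average}
du\,\sigma_u(dE)=dE\,C_{F(E)}(du)\,.
\end{equation}
These are the classical identities of L\"owner and Aleksandrov, see \cite{CMR}.
Using (\ref{average}) twice in (\ref{golden}), we get the rate to all orders in the memory:
\begin{equation}\label{rate}
\Gamma=\int_0^\omega dE\iint S(u,v)\,C_{F(E)}(du)\,C_{F(E-\omega)}(dv)\,.
\end{equation}

As a check we take $Q=0$.
For $\Sigma=0$ we have $u-v=k$, so $p_\perp^2=-m^2$ and $\Gamma=0$.
For $\Sigma=\delta z$ with small $\delta$, (\ref{rate}) gives $\Gamma=\frac{\alpha}{3k}(m_\gamma^2+2m^2)\sqrt{1-4m^2/m_\gamma^2}$ with $m_\gamma^2=2\delta k^2$.
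This is the known rate for a vector particle of mass $m_\gamma$, and its threshold is that of \cite{CG}.

The integrand of (\ref{rate}) is nonnegative, so any part of it gives a lower bound.
In the next two subsections we calculate in units in which $K=1$.

\subsection{The slow part of the memory}

Let $g>0$, $J=(-0.85,0.85)$ and $U=\{u:0.95\le|u|\le1.05\}$.
We first show that a mode with $u\in U$ has a definite probability of having its energy in $J$.
We take $u>0$; the other case follows by the reflection $\Sigma(z)\to-\overline{\Sigma(-\bar z)}$.

By (\ref{Pick}), $|\Sigma(u+i)|\le e^{1.05}\eta\le3\eta$.
Since $|1-i\Sigma|\ge1$,
\[
\int\frac{\sigma_u(dE)}{(E-u)^2+1}=\Im G_u(u+i)=\Re\frac1{1-i\Sigma(u+i)}\ge1-3\eta\,.
\]
The integrand is at most $1$ on $N=[u-0.1,u+0.1]$ and at most $1/1.01$ elsewhere.
With $\sigma_u(\mathbb R)\le1$ this gives
\begin{equation}\label{conc}
\sigma_u(N)\ge1-303\,\eta\,.
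\end{equation}

For real $\theta$ we put $w_1=\Sigma_s+\theta$ and $w_2=z+\Sigma_f-u-\theta$.
Both have positive imaginary part, and $G_u=-1/(w_1+w_2)$.
Therefore
\begin{equation}
\theta^2G_u+2\theta\,\Sigma_sG_u+(\Sigma_s+\Sigma_s^2G_u)=\Big(\frac1{w_1}+\frac1{w_2}\Big)^{-1}-\theta
\end{equation}
is a Herglotz function, and it is $O(1/y)$ at $z=iy$.
Its measure $\theta^2\sigma_u+2\theta\nu_1+\nu_2$ is positive for all $\theta$, so
\begin{equation}\label{CS}
\nu_1(J)^2\le\sigma_u(J)\,\nu_2(J)\,.
\end{equation}
The behavior at large $y$ shows that the signed measure $\nu_1$ has total mass $0$ and that the positive measure $\nu_2$ has total mass $g^2$.
Outside $[-\Lambda,\Lambda]$ the function $\Sigma_s$ is real and analytic, and Stieltjes inversion gives $d\nu_1=\Sigma_s\,d\sigma_u$ there.
Now $-\Sigma_s\ge0$ for $E\ge0.85$, $-\Sigma_s\ge g^2/1.95$ on $N\subset[0.85,1.15]$, and $-\Sigma_s\ge-20g^2$ for $E\le-0.85$.
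With (\ref{conc}) and (\ref{weak}),
\[
\nu_1(J)=-\int_{\mathbb R\setminus J}\Sigma_s\,d\sigma_u\ \ge\ g^2\Big(\frac{1-303\eta}{1.95}-20\cdot303\,\eta\Big)\ \ge\ \frac{g^2}2\,.
\]
Then (\ref{CS}) gives $\sigma_u(J)\ge g^2/4$.
The fast part has entered only through a relative error, so this holds however small $g$ is.
By (\ref{average}), the function $f(E)=C_{F(E)}(U)$ satisfies
\begin{equation}\label{f}
\int_Jf(E)\,dE=\int_U\sigma_u(J)\,du\ \ge\ \frac{g^2}{20}\,.
\end{equation}

Next we show that the other member of the pair is usually close to its ordinary energy.
Let $\chi(E)=C_{\Sigma(E)}(\{|x|>0.01\})$, which is the $C_{F(E)}$--probability that $|v-E|>0.01$.
For $|w|<r$ one has $C_w(\{|x|>r\})\le\frac2\pi|w|/(r-|w|)$.
The density of $C_i$ is at least $1/(3.25\pi)$ on $[-1.5,1.5]$.
Thus (\ref{Loewner}) with $\Phi=\Sigma$ and $z=i$ gives
\begin{equation}\label{chi}
\int_{-1.5}^{1.5}\chi(E)\,dE\le\frac{6.5\,\eta}{0.01-\eta}\le651\,\eta\,.
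\end{equation}

In (\ref{rate}) we now keep only the following configurations.
One of the two energies, which we call $E$, lies in $J$, and its variable $u$ lies in $U$.
The other energy is $\tilde E=E-\omega\operatorname{sgn}E$, and its variable $v$ obeys $|v-\tilde E|\le0.01$.
The cases $E>0$ and $E<0$ do not overlap, because $|u-E|>0.1$.
In these configurations $\omega-0.86\le|v|\le\omega+0.01$, and $\omega\le k\le\omega+10^{-6}$ by (\ref{range}).
Hence $|u|+|v|\ge\omega+0.09\ge1.059\,k$ and $\big||u|-|v|\big|\le0.91\,k$.
From (\ref{pperp}) and (\ref{S}),
\[
S\ge\alpha\,\big(\tfrac14\cdot0.121\cdot0.171-10^{-6}\big)\ge\frac\alpha{200}\,.
\]
With (\ref{f}) it follows that
\begin{equation}
\Gamma\ge\frac{\alpha g^2}{4000}\,\big(1-\bar\chi(\omega)\big)\,,\qquad
\bar\chi(\omega)=\frac{\int_Jf(E)\,\chi(E-\omega\operatorname{sgn}E)\,dE}{\int_Jf(E)\,dE}\,.
\end{equation}
By (\ref{chi}), $\int_1^{1.5}\bar\chi\,d\omega\le651\eta$.
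The set $\mathcal X$ of frequencies with $\bar\chi>1/5$ therefore has measure at most $3255\eta$, and it does not depend on $Q$.
Restoring $K$, we have the first half of our result.
\emph{For every kernel (\ref{Herglotz}) obeying (\ref{weak}), and in the range (\ref{range}),}
\begin{equation}\label{mainA}
\boxed{\ \Gamma\ \ge\ \frac{\alpha\,g^2}{5000\,K}\quad\text{for all }\omega\notin\mathcal X\,,\qquad|\mathcal X|\le0.0033\,K\,.\ }
\end{equation}

The exceptional set covers less than $0.7\%$ of the band, and it cannot be dispensed with.
The kernel $\Sigma=\zeta\tan(\pi z/\omega_0)$ with small $\zeta>0$ describes a train of echoes.
For $\omega_0$ in the band it has $g>0$, but at $\omega=k=\omega_0$ it gives $u-v=k$ and thus $\Gamma=0$.

\subsection{The fast part of the memory}

Now we suppose that $g^2\le2\times10^{-5}M^2$ and $\delta\ge0.53\,M^2/\omega^2$.
In (\ref{rate}) we keep the nearly symmetric pairs $E=\omega/2+s$ and $E'=-\omega/2+s$ with $|s|\le0.04$.
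Both energies lie in $[-0.79,0.79]$, where $\Sigma_f$ is real.

With $x=E/\omega$ we have $(1-x)(\lambda-E)+x(\lambda-E')=\lambda$.
For $|\lambda|>\Lambda$ both terms have the same sign, so $0<4x(1-x)(\lambda-E)(\lambda-E')\le\lambda^2$.
Hence
\begin{equation}\label{diff}
\begin{split}
\Sigma_f(E)-\Sigma_f(E')&=\omega\Big(b+\int_{|\lambda|>\Lambda}\frac{d\mu}{(\lambda-E)(\lambda-E')}\Big)\\
&\ge4x(1-x)\,\omega\delta\ \ge\ 0.9936\,\omega\delta\,.
\end{split}
\end{equation}

We also need an upper bound on $\Sigma_f$.
From $b+\int d\mu/(1+\lambda^2)=\Im\Sigma(i)\le\eta$ we get $g^2\le1.64\eta$, and so $|\Sigma_f(i)|\le3\eta$.
For $|E|\le0.79$ and $|\lambda|>0.8$ we have $|E-i|\le1.28$ and $|\lambda-i|\le129\,|\lambda-E|$.
Therefore
\begin{equation}\label{upper}
|\Sigma_f(E)|\le3\eta+|E-i|\Big(b+\int_{|\lambda|>\Lambda}\frac{d\mu}{|\lambda-E||\lambda-i|}\Big)\le170\,\eta\,.
\end{equation}

It remains to show that the slow part cannot close this channel.
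We write $u=E+\Sigma_f(E)+X$ and $v=E'+\Sigma_f(E')+X'$, where $X$ and $X'$ are distributed according to $C_{\Sigma_s(E)}$ and $C_{\Sigma_s(E')}$.
We apply (\ref{Loewner}) to $\Phi=\Sigma_s$ at $z=iy$, multiply by $\pi y$, and let $y\to\infty$.
Since $\Sigma_s(iy)\sim ig^2/y$, we get a form of Boole's identity \cite{CMR},
\begin{equation}
\int C_{\Sigma_s(E)}(\{|X|>r\})\,dE=\frac{2g^2}{r}\,.
\end{equation}
For $r=M^2/250$ this is at most $0.01$.
As $E$ and $E'$ run through disjoint intervals, the configurations with $|X|,|X'|\le r$ have weight at least $0.08-0.01=0.07$ in (\ref{rate}).
For these, (\ref{upper}) gives $|u+v|\le0.081\,k$, and (\ref{diff}) gives
\[
\begin{split}
(u-v)^2-k^2&\ge2\omega\,(u-v-\omega)-Q^2\\
&\ge1.9872\,\omega^2\delta-4\omega r-Q^2\ \ge\ 4m^2+0.029\,M^2\,.
\end{split}
\]
By (\ref{pperp}), $4p_\perp^2\ge0.993\,(4m^2+0.029M^2)-4m^2\ge0.02\,M^2$.
With $k^2\le2.26$ and (\ref{S}) we find $\Gamma\ge0.07\cdot0.005\,\alpha M^2/2.26$.
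This is the second half of our result.
\emph{For the same kernels, and for every $\omega$ in the range (\ref{range}),}
\begin{equation}\label{mainB}
\boxed{\ g^2\le2\times10^{-5}M^2\ \text{ and }\ \Gamma<10^{-4}\,\frac{\alpha M^2}{K}\quad\Longrightarrow\quad\delta<0.53\,\frac{M^2}{\omega^2}\,.\ }
\end{equation}
For $\Sigma=\delta z$ the decay sets in at $\delta\approx M^2/2\omega^2$.
The constant $0.53$ is thus within about $6\%$ of the best possible one.

\section{Comparison with observations}

\subsection{Photons}

LHAASO has observed Cygnus X--3, at a distance of $9$ kpc, with a hard spectrum that shows no suppression up to events at $3.08\pm0.34$ PeV and $3.73\pm0.41$ PeV \cite{LHAASO}.
We take $K=3$ PeV and $Q=0$.
Our only input is that the anomalous optical depth is at most $20$ on at least $1\%$ of the band $[K,1.5K]$.
Otherwise the flux in this band would be reduced by about two orders of magnitude or more.

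Then there is an $\omega\notin\mathcal X$ with $\Gamma\le1.5\times10^{-35}$ GeV, and (\ref{mainA}) gives $g^2\le3.1\times10^{-23}\;\mathrm{GeV}^2$.
Both conditions of (\ref{mainB}) are fulfilled by more than ten orders of magnitude.
With (\ref{tower}) we obtain, for $\Lambda=2.4$ PeV,
\begin{equation}\label{photonbound}
g\le6\;\mathrm{meV}\,,\qquad\delta\le6.2\times10^{-20}\,,\qquad|\epsilon|\le1.4\times10^{-29}\,.
\end{equation}

\subsection{Cosmic ray protons}

A proton of energy $E_p\gg m_p$ can emit a pair through a virtual photon, a process whose threshold was used in \cite{GM}.
By rotational symmetry, the longitudinal and transverse rates add.
The transverse rate is $\int\Gamma\,dn$ with the equivalent photon spectrum \cite{Budnev}
\begin{equation}\label{EPA}
dn=\frac\alpha\pi\frac{dx}x\frac{dQ^2}{Q^2}\Big[(1-x)\Big(1-\frac{Q_0^2}{Q^2}\Big)D+\frac{x^2}2G_M^2\Big]\,,\qquad Q^2\ge Q_0^2=\frac{x^2m_p^2}{1-x}\,.
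\end{equation}
Here $x=\omega/E_p$, $G_M$ is the magnetic form factor, and $D\ge0$ is a combination of squared form factors.

We put $K=x_0E_p$ with $x_0\le0.6$.
We keep only the magnetic term, and only the region $\omega\in[K,1.02K]\setminus\mathcal X$, $Q_0^2\le Q^2\le1.02\,Q_0^2$.
There $Q^2<0.9\;\mathrm{GeV}^2$, and the measured form factor $G_M\approx2.79\,(1+Q^2/0.71\,\mathrm{GeV}^2)^{-2}$ exceeds $1/2$.
The number of photons in this region is
\[
n\ge\frac\alpha{8\pi}\cdot0.016\,x_0^2\,\ln1.02\ \ge\ 9\times10^{-8}x_0^2\,.
\]
The relative energy loss per unit length is at least $x_0\,n\inf\Gamma$.
We require the loss length to exceed $50$ pc, which is far less than the distance of any candidate source.
The region then contains a point with
\begin{equation}\label{Gammap}
\Gamma\le1.5\times10^{-27}\,x_0^{-3}\;\mathrm{GeV}\,.
\end{equation}

We use this twice, for $3\times10^{18}\;\mathrm{eV}\le E_p\le3\times10^{20}\;\mathrm{eV}$.
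For $x_0=0.6$, (\ref{mainA}) gives $g^2\le3\times10^{-21}E_p\,\mathrm{GeV}<10^{-9}\;\mathrm{GeV}^2$.
This also bounds the smaller $g^2$ belonging to $x_0=0.02$.
For $x_0=0.02$ we have $M^2\ge3.5\times10^{-4}\;\mathrm{GeV}^2$, so the first condition of (\ref{mainB}) holds.
The second holds because $\Gamma\le2\times10^{-22}$ GeV, while $10^{-4}\alpha M^2/K\ge4\times10^{-20}$ GeV.
Hence $\delta<0.53\,(4m^2+1.02\,Q_0^2)/\omega^2\le0.56\,m_p^2/E_p^2$.
Since $\delta$ does not increase with $\Lambda$, we obtain for $\Lambda=0.48\,E_p$
\begin{equation}\label{protonbound}
g^2\le3\times10^{-21}E_p\;\mathrm{GeV}\,,\qquad\delta\le0.56\,\frac{m_p^2}{E_p^2}\,,\qquad|\epsilon|\le1.17\,\frac{m\,m_p^2}{E_p^3}\,.
\end{equation}

\subsection{Relation to earlier limits}

Air shower data show a substantial proton fraction at $3\times10^{18}$ eV \cite{Auger14}.
The table lists the resulting bounds.
Its last line rests on the disputed hypothesis of \cite{GM}, with a proton as the primary, and serves for comparison.
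\begin{center}
\begin{tabular}{lcccc}
\hline
probe & $\Lambda$ [eV] & $g\le$ & $\delta\le$ & $|\epsilon|\le$\\
\hline
photons, $3\times10^{15}$ eV & $2.4\times10^{15}$ & $6$ meV & $6.2\times10^{-20}$ & $1.4\times10^{-29}$\\
protons, $3\times10^{18}$ eV & $1.44\times10^{18}$ & $3$ keV & $5.5\times10^{-20}$ & $2\times10^{-32}$\\
proton, $3\times10^{20}$ eV & $1.44\times10^{20}$ & $30$ keV & $5.5\times10^{-24}$ & $2\times10^{-38}$\\
\hline
\end{tabular}
\end{center}
In each line $\epsilon$ refers to the part of the memory above $\Lambda$.
This is also its meaning in the earlier work, where the part below the energy of the probe is assumed to be absent.
Here that part is bounded by the column $g$.

The second line is two--sided and more than a hundred times stronger than the limit of \cite{LiMa}, owing to the higher energy of the probe.
At equal energy the gain over \cite{GM} is only a factor of about two.
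The essential gain is that no power law is assumed.
Each line holds for all kernels at once, and by (\ref{tower}) it bounds every $c_n$ without setting the others to zero.

To our knowledge the bounds on $g$ have no earlier counterpart, and they do not follow from limits on velocities.
A single spectral line with $\lambda=1$ TeV and $g=1$ eV changes the velocity of an electron by $10^{-24}$ well below the resonance and by $10^{-30}$ at $1$ PeV.
It is far too weak to trigger the threshold reactions as analyzed in \cite{LiMa,GM}, yet its weight $g^2$ exceeds (\ref{photonbound}) by four orders of magnitude.

If the memory is due to quantum gravity, in the sense that $\mu$ has no weight below the Planck energy $E_{\rm Pl}=1.22\times10^{19}$ GeV, then (\ref{tower}) holds with $E_{\rm Pl}$ in place of $\Lambda$.
The photons alone then give
\begin{equation}
|\epsilon|\le\frac{m\,\delta}{E_{\rm Pl}}\le3\times10^{-42}\,.
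\end{equation}
This is four orders of magnitude below the limit of \cite{GM}, with no assumption on cosmic rays.
It is nineteen orders below the value $m/E_{\rm Pl}$ suggested by dimensional analysis.

\subsection{The energy levels of hydrogen}

Finally we ask what is left for spectroscopy when the expansion of \cite{LB} applies.
We take $g=0$ at $\Lambda=2.4$ PeV and write $F(z)=a+(1+\delta)z+R(z)$, so that $|R(z)|\le\delta|z|^2/(\Lambda-|z|)$.
A stationary state in the potential $V=e\phi$ obeys $F(E-V)\psi=H\psi$, or
\begin{equation}
\Big(E-V-\frac{H-a}{1+\delta}\Big)\psi=-\frac{R(E-V)}{1+\delta}\,\psi\,.
\end{equation}
Thus $E$ lies within $\sup|R(E-V)|$ of the spectrum of the self--adjoint operator $V+(H-a)/(1+\delta)$.
For a proton of finite size and $|a|\le m$ we have $|E-V|\le5$ MeV, and by (\ref{photonbound}) this distance is below $10^{-21}$ eV.
The comparison operator is a shifted Dirac operator with $\alpha$ replaced by $(1+\delta)\alpha$, divided by $1+\delta$.
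To leading order in $\alpha$ its transition frequencies differ from the usual ones by the factor $1+\delta$.
The relative change of the 1S--2S frequency is therefore less than $10^{-19}$, compared with a measurement uncertainty of $4.2\times10^{-15}$ in \cite{Parthey}.

\section{Conclusion}

Positive probability and finite propagation speed reduce a scalar memory in the Dirac equation to a positive spectrum.
Its contributions to photon decay cannot cancel, except on a small set of frequencies.
The inequalities (\ref{mainA}) and (\ref{mainB}) therefore turn the arrival of energetic photons and protons into a bound on the whole kernel.
This tests the unique deterministic evolution of the electron without a model for its violation, and it improves the limit of \cite{LB} on $\epsilon$ by 19 to 22 orders of magnitude.

Positivity is essential for these results.
For (\ref{LBeq}) taken as an exact equation, whose density is indefinite, the earlier threshold limits remain the relevant ones.
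We have also not treated kernels that depend on spin, or a memory shared by the photon and the proton, in which case only differences between the species may be observable.
The constant in (\ref{mainA}) has not been optimized, and for any particular kernel (\ref{rate}) gives the full rate.

\end{document}
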